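# A short proof of the Neumann–Poincaré criterion for self-adjoint transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhellal and Pankrashkin proved that the operator $-\nabla\cdot h\nabla$, with a piecewise constant and possibly sign-changing coefficient $h$ jumping across a Lipschitz interface, is self-adjoint with compact resolvent whenever a shifted Neumann–Poincaré operator is Fredholm of index zero. We give a one-page proof by a single application of the Fredholm alternative. It covers all Sobolev exponents $s\in[1,\frac32]$ in all dimensions $n\ge2$, and it removes two auxiliary hypotheses. The same argument computes the deficiency indices when the index is not zero, confirming a conjecture of those authors.

## 1. Results and previous work

### Setting

Let $\Omega,\Omega_-\subset\mathbb R^n$, $n\ge2$, be non-empty bounded open sets with Lipschitz boundaries such that $\overline{\Omega_-}\subset\Omega$. Put $\Omega_+=\Omega\setminus\overline{\Omega_-}$ and $\Sigma=\partial\Omega_-$, and let $\nu$ be the unit normal on $\Sigma$ pointing into $\Omega_+$. Fix $\mu\in\mathbb R\setminus\{0\}$, and let $h=1$ on $\Omega_+$ and $h=\mu$ on $\Omega_-$. Write $u_\pm=u|_{\Omega_\pm}$ and
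$$
\mathcal D=\{u\in H^1_0(\Omega):\ \Delta u_\pm\in L^2(\Omega_\pm)\}.
$$
For $u\in\mathcal D$, the outward normal derivatives $\partial_\pm u\in H^{-1/2}(\Sigma)$ of $u_\pm$ are defined by Green's formula:
$$
\langle\partial_\pm u,v|_\Sigma\rangle=\int_{\Omega_\pm}\big(\nabla u\cdot\nabla\bar v+(\Delta u_\pm)\,\bar v\big)\,dx,\qquad v\in H^1_0(\Omega).\tag{1}
$$
Set
$$
Lu=(-\Delta u_+,\,-\mu\Delta u_-)\in L^2(\Omega),\qquad \tau u=\partial_+u+\mu\,\partial_-u .
$$
For $s\in[1,\frac32]$, let $A_s$ be the operator in $L^2(\Omega)$ given by
$$
A_su=Lu,\qquad \operatorname{dom}A_s=\{u\in\mathcal D:\ \tau u=0,\ u_\pm\in H^s(\Omega_\pm)\}.
$$
This is the operator $A_{(s)}$ of [BP]. The condition $u\in H^1_0(\Omega)$ encodes $u_+=u_-$ on $\Sigma$ and $u_+=0$ on $\partial\Omega$.

The Neumann–Poincaré operator is
$$
K'\varphi(x)=\mathrm{p.v.}\int_\Sigma\frac{\nu(x)\cdot(x-y)}{\sigma_n|x-y|^n}\,\varphi(y)\,d\sigma(y),
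$$
where $\sigma_n$ is the area of the unit sphere in $\mathbb R^n$. Define
$$
X=H^{s-3/2}(\Sigma),\qquad T=\frac{1+\mu}{2}+(1-\mu)K':\ X\to X .
$$
For $\mu\ne1$, the operator $T$ is a non-zero multiple of $K'-\frac{\mu+1}{2(\mu-1)}$. Our convention for the index is $\operatorname{ind}=\dim\ker-\operatorname{codim}\operatorname{ran}$.

**Theorem 1.** *Let $s\in[1,\frac32]$. If $T$ is Fredholm of index zero on $H^{s-3/2}(\Sigma)$, then $A_s$ is self-adjoint with compact resolvent, and $A_s=A_1$.*

**Theorem 2.** *Let $s\in[1,\frac32]$. If $T$ is Fredholm of index $m$ on $H^{s-3/2}(\Sigma)$, then $m\le0$, and $A_s$ is a closed symmetric operator with deficiency indices $(|m|,|m|)$.*

### Previous results

Bonnet-Ben Dhia, Dauge and Ramdani [BDR] treated smooth planar interfaces with $\mu\neq-1$, as well as interfaces with a corner. The critical value $\mu=-1$ was studied for smooth interfaces in [CPP].

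For general Lipschitz interfaces, the best result known to us is due to Benhellal and Pankrashkin [BP, Theorem 17 and Corollary 19]. For $\mu\ne1$, they prove the self-adjointness and compactness in Theorem 1 under two further assumptions:

- $\Sigma$ is connected.
- The single layer boundary operator $H^{s-3/2}(\Sigma)\to H^{s-1/2}(\Sigma)$ is Fredholm of index zero. They verify this for $n\ge3$, and for $n=2$ with $s\in\{1,\frac32\}$.

Their proof uses boundary triple methods, Dirichlet-to-Neumann maps and a Krein-type resolvent formula. We know of no other proof in this generality. Theorem 2 is conjectured in [BP, Remark 27], up to the sign convention for the index.

Our starting point is to seek the solution as a volume potential plus a single layer potential. This idea is classical; see [EFV] for layer potentials on Lipschitz interfaces with $\mu>0$. Costabel [C2] used a coupled domain–boundary system to study Fredholm properties in $H^1$ of volume integral operators on Lipschitz domains. Mantile and Posilicano [MP] recently proved self-adjointness for sign-changing coefficients in $\mathbb R^3$ with $C^2$ interfaces. They use a block matrix of Helmholtz potentials, meromorphic Fredholm theory and a Krein-type formula.

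### What is new

The main contribution is the proof of Theorem 1 in Section 3. We use potentials that depend on neither $\mu$ nor the spectral parameter, and we handle the outer boundary by a cut-off. The resolvent equation then becomes, up to a compact term, a triangular system with diagonal entries $h$ and $T$. The removal of the two assumptions above and Theorem 2 are by-products.

## 2. Classical facts

We use Rellich's theorem, the compactness of the trace $H^1(\Omega_-)\to L^2(\Sigma)$, and the stability of the Fredholm property and the index under compact perturbations. We also use three facts about the ordinary Laplacian, none of which involves $\mu$. Throughout, $s\in[1,\frac32]$.

**(F1) Interior regularity.** Let $G:L^2(\Omega)\to H^1_0(\Omega)$ be the inverse of the Dirichlet Laplacian, so that $-\Delta Gg=g$. Since $\overline{\Omega_-}\subset\Omega$, the map $g\mapsto (Gg)_-$ is bounded from $L^2(\Omega)$ to $H^2(\Omega_-)$.

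**(F2) The single layer potential** ([V]; [C1, Theorem 1]; [Mc, Chapters 6–7]). Let $\Phi$ be the standard fundamental solution with $-\Delta\Phi=\delta$, and let
$$
\mathcal S\varphi=\int_\Sigma\Phi(\cdot-y)\varphi(y)\,d\sigma(y).
$$
Then $\mathcal S:H^{-1/2}(\Sigma)\to H^1(\Omega)$ is bounded. The function $\mathcal S\varphi$ is harmonic off $\Sigma$, and its outward normal derivatives on $\Sigma$ from $\Omega_\pm$ are $(\frac12\pm K')\varphi$. The operator $K'$ restricts to a bounded operator on $X$, and $(\mathcal S\varphi)|_\Sigma\in H^{s-1/2}(\Sigma)$ for $\varphi\in X$.

**(F3) Dirichlet regularity** (Jerison and Kenig [JK]; in this form, [BGM, Theorem 1.2(ii)]). Let $U$ be a bounded Lipschitz open set. If $w\in H^1(U)$, $\Delta w\in L^2(U)$ and $w|_{\partial U}\in H^{s-1/2}(\partial U)$, then $w\in H^s(U)$.

## 3. Proof of Theorem 1

By (1),
$$
(A_1u,v)_{L^2(\Omega)}=\int_\Omega h\,\nabla u\cdot\nabla\bar v\,dx\qquad\text{for }u,v\in\operatorname{dom}A_1 .
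$$
Hence $A_1$ and its restriction $A_s$ are symmetric. They are densely defined, since their domains contain $C_c^\infty(\Omega\setminus\Sigma)$.

**Step 1: the ansatz.** Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline{\Omega_-}$, and put $V\varphi=\chi\,\mathcal S\varphi$. On $\Omega_\pm$ we have
$$
\Delta V\varphi=2\nabla\chi\cdot\nabla\mathcal S\varphi+(\Delta\chi)\,\mathcal S\varphi .
$$
By (F2), $V$ therefore maps $X$ into $\mathcal D$, and $LV:X\to L^2(\Omega)$ is bounded. For $(g,\varphi)\in E:=L^2(\Omega)\times X$, define
$$
u=J(g,\varphi):=Gg+V\varphi\in\mathcal D .
$$
The map $J$ is bounded into $H^1_0(\Omega)$, hence compact into $L^2(\Omega)$.

We have $u_\pm\in H^s(\Omega_\pm)$. Indeed, (F3) applies to $Gg$ on $\Omega$, whose trace is zero. It also applies to $V\varphi$ on $\Omega_\pm$, whose trace lies in $H^{s-1/2}$ on $\Sigma$ and vanishes on $\partial\Omega$.

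Let $Ng=\nu\cdot(\nabla Gg)|_\Sigma$, so that $\partial_\pm Gg=\mp Ng$. By (F1) and the compactness of the trace, $N$ is compact from $L^2(\Omega)$ to $L^2(\Sigma)$, and hence to $X$. Since $\chi=1$ near $\Sigma$, (F2) gives $\partial_\pm u=\mp Ng+(\frac12\pm K')\varphi$. Therefore
$$
\partial_+u+\partial_-u=\varphi,\qquad \tau u=(\mu-1)Ng+T\varphi .\tag{2}
$$
In particular, $J$ is injective: if $u=0$, then $\varphi=0$ by (2), so $Gg=0$ and $g=0$.

**Step 2: the index.** For $z\in\mathbb C\setminus\mathbb R$, define $M_z:E\to E$ by
$$
M_z(g,\varphi)=\big((L-z)u,\ \tau u\big),\qquad u=J(g,\varphi).
$$
By (2) and $LGg=hg$,
$$
M_z\begin{pmatrix}g\\ \varphi\end{pmatrix}
=\begin{pmatrix}I&0\\0&T\end{pmatrix}\begin{pmatrix}h&LV\\0&I\end{pmatrix}\begin{pmatrix}g\\ \varphi\end{pmatrix}
+\begin{pmatrix}-zJ(g,\varphi)\\(\mu-1)Ng\end{pmatrix}.
$$
The second matrix is boundedly invertible, because $\mu\ne0$. The last term is compact by Step 1. Thus $M_z$ is Fredholm, and $\operatorname{ind}M_z=\operatorname{ind}T$.

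**Step 3: injectivity.** Suppose $M_z(g,\varphi)=0$. Then $u=J(g,\varphi)$ lies in $\operatorname{dom}A_s$ and satisfies $A_su=zu$. Since $A_s$ is symmetric and $z\notin\mathbb R$, we get $u=0$. Hence $(g,\varphi)=0$.

**Step 4: conclusion.** Since $\operatorname{ind}T=0$, Steps 2 and 3 show that $M_z$ is boundedly invertible. For any $f\in L^2(\Omega)$, the function
$$
u=JM_z^{-1}(f,0)\tag{3}
$$
lies in $\operatorname{dom}A_s$ and solves $(A_s-z)u=f$. Taking $z=\pm i$ shows that the symmetric operator $A_s$ is self-adjoint. Its resolvent is given by (3), and is compact because $J$ is. Finally, $A_1$ is a symmetric extension of the self-adjoint operator $A_s$, so $A_1=A_s$. ∎

## 4. Comparison with the original proof

The proof in [BP] also takes the layer potential theory (F2) and the Dirichlet theory (F3) as background. It then needs the following ingredients, none of which is used above:

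- Poisson operators and Dirichlet-to-Neumann maps for both subdomains, with compactness results for their dependence on $z$;
- a Calderón identity, together with a compactness lemma and interpolation of compact operators to separate $\Sigma$ from $\partial\Omega$;
- a Weyl function and a Krein-type resolvent formula;
- the Fredholm property of the single layer boundary operator, a parametrix for it, and Plemelj's symmetrization formula.

We never invert the single layer boundary operator, because (2) recovers the density $\varphi$ from the jump of the normal derivative. This is why $n=2$ needs no separate treatment.

Fact (F3) serves only to read off the smoothness of the ansatz, and it is vacuous for $s=1$. For $s=\frac32$, an input of this kind is unavoidable. To see this, let $\Omega_-$ be a ball and $\mu=2$. Then $K'$ is compact, so the theorem gives $A_{3/2}=A_1$. Since $(1-\chi)Gg\in\operatorname{dom}A_1$, the theorem itself implies the Jerison–Kenig $H^{3/2}$ regularity of $Gg$ up to $\partial\Omega$.

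## 5. Proof of Theorem 2

This section is not needed for Theorem 1. It uses one more known fact.

**(F4) Neumann trace** ([BGM, Corollary 5.7]). Let $U$ be a bounded Lipschitz open set and $s\in[1,\frac32]$. If $w\in H^s(U)$ and $\Delta w\in L^2(U)$, then the weak normal derivative of $w$ belongs to $H^{s-3/2}(\partial U)$.

Fix $z\notin\mathbb R$. Steps 1–3 did not use the value of the index. So $M_z$ is injective and Fredholm of index $m$. Hence $m\le0$, and $\operatorname{ran}M_z$ is closed of codimension $|m|$. Consider the bounded map
$$
q:L^2(\Omega)\to E/\operatorname{ran}M_z,\qquad qf=(f,0)+\operatorname{ran}M_z .
$$

**The kernel of $q$ is $\operatorname{ran}(A_s-z)$.** By the definition of $M_z$, it suffices to show that $\operatorname{dom}A_s\subset\operatorname{ran}J$. Let $u\in\operatorname{dom}A_s$. By (F4), $\varphi:=\partial_+u+\partial_-u$ belongs to $X$. By (2), the function $w=u-V\varphi\in\mathcal D$ satisfies $\partial_+w+\partial_-w=0$. Adding the two identities (1) for $w$ gives $w=Gg$ with $g=(-\Delta w_+,-\Delta w_-)$. Thus $u=J(g,\varphi)$.

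**The map $q$ is onto.** It suffices to show that $\tau J:E\to X$ is onto, since every class in $E/\operatorname{ran}M_z$ then has a representative with second component zero. For $\mu=1$ this is clear, because $T=I$. For $\mu\ne1$, (2) gives
$$
\operatorname{ran}(\tau J)=\operatorname{ran}N+\operatorname{ran}T .
$$
This subspace is closed, because it contains the closed subspace $\operatorname{ran}T$ of finite codimension. As $L^2(\Sigma)$ is dense in $X$, it remains to show that $\operatorname{ran}N$ is dense in $L^2(\Sigma)$.

Let $\eta\in L^2(\Sigma)$ be orthogonal to $\operatorname{ran}N$. For every $\psi\in C_c^\infty(\Omega)$ we have $\psi=G(-\Delta\psi)$, so $\eta$ is orthogonal to $\nu\cdot\nabla\psi$.

Take an open coordinate cylinder $C\subset\Omega$ in which $\Omega_-$ is given by $x_n<a(x')$, with $a$ Lipschitz. On $\Sigma\cap C$ we have $\nu=(-\nabla a,1)/\rho$, where $\rho=(1+|\nabla a|^2)^{1/2}$. Let $a_\varepsilon$ be the mollifications of $a$. For $\theta\in C_c^\infty(C)$, put $\psi_\varepsilon=(x_n-a_\varepsilon(x'))\,\theta$. By dominated convergence,
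$$
\nu\cdot\nabla\psi_\varepsilon=\frac{1+\nabla a\cdot\nabla a_\varepsilon}{\rho}\,\theta+(a-a_\varepsilon)\,\nu\cdot\nabla\theta\ \longrightarrow\ \rho\,\theta\qquad\text{in }L^2(\Sigma).
$$
So $\eta$ is orthogonal to $\rho\theta$ for every such $\theta$, and therefore $\eta=0$ on $\Sigma\cap C$. These cylinders cover $\Sigma$, so $\eta=0$.

**Conclusion.** For every non-real $z$, the space $\operatorname{ran}(A_s-z)=\ker q$ is closed and has codimension $|m|$. So both deficiency indices equal $|m|$. Since $\|(A_s-i)u\|^2=\|A_su\|^2+\|u\|^2$, the closedness of $\operatorname{ran}(A_s-i)$ implies that $A_s$ is closed. ∎

## References

Statement numbers in [BGM] and [BP] refer to the arXiv versions.

[BDR] A.-S. Bonnet-Ben Dhia, M. Dauge, K. Ramdani, *Analyse spectrale et singularités d'un problème de transmission non coercif*, C. R. Acad. Sci. Paris Sér. I 328 (1999), 717–720.

[BGM] J. Behrndt, F. Gesztesy, M. Mitrea, *Sharp boundary trace theory and Schrödinger operators on bounded Lipschitz domains*, Mem. Amer. Math. Soc.; arXiv:2209.09230.

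[BP] B. Benhellal, K. Pankrashkin, *On Neumann–Poincaré operators and self-adjoint transmission problems*, arXiv:2311.12672.

[C1] M. Costabel, *Boundary integral operators on Lipschitz domains: elementary results*, SIAM J. Math. Anal. 19 (1988), 613–626.

[C2] M. Costabel, *On the spectrum of volume integral operators in acoustic scattering*, arXiv:1412.8685.

[CPP] C. Cacciapuoti, K. Pankrashkin, A. Posilicano, *Self-adjoint indefinite Laplacians*, J. Anal. Math. 139 (2019), 155–177.

[EFV] L. Escauriaza, E. B. Fabes, G. Verchota, *On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries*, Proc. Amer. Math. Soc. 115 (1992), 1069–1076.

[JK] D. Jerison, C. E. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995), 161–219.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

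[MP] A. Mantile, A. Posilicano, *Sign-indefinite transmission conditions and near-zero eigenvalues and resonances*, arXiv:2610.18483.

[V] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984), 572–611.
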